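# A short proof of the restriction theorem for standard modules of the partition algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, De Visscher and Orellana proved that a standard module of the partition algebra $P_{r+s}$, restricted to $P_r\otimes P_s$, has a standard filtration whose multiplicities are given by Littlewood's formula for the reduced Kronecker coefficients. We give a short self-contained proof. We filter by a single integer, the number of *open pieces* of a diagram. Every layer is then identified by multiplication of diagrams, and the multiplicities come from one orbit count. The filtration exists for every value of the parameter, including $0$.

## 1. The theorem

### Definitions

Fix $\delta\in\mathbb C$. An *$(m,k)$-diagram* is a set partition of $m$ top vertices $1,\dots,m$ and $k$ bottom vertices $\bar1,\dots,\bar k$. A block is *propagating* if it meets both rows. The *rank* $\operatorname{rk}u$ of a diagram $u$ is its number of propagating blocks.

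The product $uv$ is formed by stacking $u$ above $v$ and replacing each component confined to the middle row by a factor $\delta$. We write $u\otimes v$ for $u$ and $v$ side by side. The product is associative and satisfies $(d\otimes d')(u\otimes v)=du\otimes d'v$. The rank of a product is at most the rank of either factor. Here and below, a statistic of a product means that of its underlying diagram.

The $(m,m)$-diagrams form a basis of the partition algebra $P_m=P_m(\delta)$, and those of rank $m$ form the symmetric group $\mathfrak S_m$. Juxtaposition embeds $P_r\otimes P_s$ in $P_{r+s}$.

Let $B(m,k)$ be the set of $(m,k)$-diagrams of rank $k$. Such a diagram is a set partition of $\{1,\dots,m\}$ in which $k$ distinct blocks carry the labels $1,\dots,k$; the block labelled $i$ is the one joined to $\bar i$. Let $V(m,k)$ be the span of all $(m,k)$-diagrams modulo those of rank less than $k$. It is a $(P_m,\mathfrak S_k)$-bimodule with basis $B(m,k)$. For $\nu\vdash k\le m$, with Specht module $S^\nu$, the *standard module* is
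$$\Delta_m(\nu)=V(m,k)\otimes_{\mathfrak S_k}S^\nu .$$

Let $c^\nu_{\alpha,\beta,\pi}$ be the multiplicity of $S^\alpha\boxtimes S^\beta\boxtimes S^\pi$ in the restriction of $S^\nu$ to the corresponding Young subgroup. Let $g^\pi_{\rho,\sigma}$ be the Kronecker coefficient, that is, the multiplicity of $S^\pi$ in $S^\rho\otimes S^\sigma$. Both are zero when the sizes do not match. Put
$$N^\nu_{\lambda,\mu}=\sum_{\alpha,\beta,\gamma,\pi,\rho,\sigma}
c^\nu_{\alpha,\beta,\pi}\;c^\lambda_{\alpha,\rho,\gamma}\;c^\mu_{\gamma,\sigma,\beta}\;g^\pi_{\rho,\sigma}.$$

> **Theorem.** Let $m=r+s$ and $\nu\vdash k\le m$. For every $\delta$, the restriction of $\Delta_m(\nu)$ to $P_r\otimes P_s$ has a filtration whose factors are the modules $\Delta_r(\lambda)\boxtimes\Delta_s(\mu)$, for $|\lambda|\le r$ and $|\mu|\le s$, each occurring $N^\nu_{\lambda,\mu}$ times. If $\delta\ne0$, every filtration by standard modules has these multiplicities.

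For $\delta\neq0$ this is the main theorem of Bowman, De Visscher and Orellana [BDO, Theorem 4.3]. To recover their ranges of summation, put $l_1=|\pi|=|\rho|=|\sigma|$ and $l_2=|\gamma|$. A nonzero term then has
$$|\alpha|=|\lambda|-l_1-l_2,\qquad |\beta|=|\mu|-l_1-l_2,\qquad l_1+2l_2=|\lambda|+|\mu|-|\nu|.$$

### Previous work

The sum $N^\nu_{\lambda,\mu}$ is Littlewood's formula for the reduced Kronecker coefficient [L]; see also [BOR, Lemma 2.1]. That formula alone does not give a filtration when the algebras are not semisimple.

The proof in [BDO] places a wall after the first $r$ top vertices. It filters by the number of blocks crossing the wall, and subdivides each layer by the numbers of blocks of four kinds. Two lemmas treat the two kinds of crossing block. Each part is then identified with a module built by induction from a product of six symmetric groups, through an isomorphism described by an example. The later treatments [Br] and [WZ] also sort walled diagrams by their kinds of blocks.

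Brundan and Vargas [BV, Lemma 3.7, Theorems 3.8 and 3.11] prove the companion statement for the induction product on modules over the partition category. They use its triangular decomposition and the module category of the downward partition category. Mazorchuk and Srivastava [MS] extend this to coloured diagrams.

### What is new

The idea of cutting a diagram along the wall comes from [BDO], and the orbit count in Step 4 below is essentially the one in [BV]. The new ingredient is the statistic $h$, with the inequality (1). It simplifies the proof in three ways.

- One inequality shows both that the filtration consists of submodules and that the right products vanish in each layer. No second subdivision or ordering of block types is needed.
- The isomorphism onto a layer is multiplication of diagrams, so it respects the action by associativity. Kinds of blocks are not distinguished until only finite groups remain.
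- The two auxiliary lemmas and the six-factor induction disappear, and no triangular or highest weight theory takes their place.

The proof uses only Maschke's theorem, Schur's lemma, Frobenius reciprocity and the self-duality of Specht modules. It is contained in Section 2. For completeness, Section 3 derives the consequences for Kronecker coefficients by a classical argument.

## 2. The proof

Call the first $r$ top vertices *left* and the other $s$ *right*. A *piece* of an $(m,k)$-diagram $w$ is a nonempty intersection of a block with the left vertices or with the right vertices. A piece is *closed* if it is a whole block, and *open* otherwise. Put
$$h(w)=\text{the number of open pieces of }w.$$
For example, take $r=3$, $s=2$ and $w=\{\{1,3,\bar1\},\{2,5\},\{4\}\}$. The open pieces are $\{1,3\}$, $\{2\}$ and $\{5\}$, so $h(w)=3$.

Let $F_j\subseteq V(m,k)$ be the span of the $w\in B(m,k)$ with $h(w)\le j$. Then $F_{-1}=0$ and $F_m=V(m,k)$, and each $F_j$ is stable under $\mathfrak S_k$.

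### Step 1. An inequality

*For any $(r,a)$-diagram $u$, any $(s,b)$-diagram $v$ and any $(a+b,k)$-diagram $t$,*
$$h\big((u\otimes v)\,t\big)\le \operatorname{rk}u+\operatorname{rk}v. \tag{1}$$

Indeed, a block of $u$ or $v$ lying in the top row remains a whole block of the product, so it is a closed piece. Hence every open piece contains the top part of a propagating block of $u$ or $v$. Distinct pieces are disjoint, and (1) follows.

### Step 2. A factorisation

Divide the vertices of an $(a+b,k)$-diagram into three sets: the first $a$ top vertices $L$, the other $b$ top vertices $R$, and the bottom vertices $K$. Let $T(a,b,k)$ be the set of diagrams in which

> no block is a singleton, and each block has at most one vertex in each of $L$, $R$, $K$.

Consider triples $(u,v,t)\in B(r,a)\times B(s,b)\times T(a,b,k)$. The group $\mathfrak S_a\times\mathfrak S_b$ acts on them by
$$(u,v,t)\longmapsto\big(uf,\;vf',\;(f\otimes f')^{-1}t\big).$$

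*The map $(u,v,t)\mapsto(u\otimes v)t$ induces a bijection from the orbits of triples to the diagrams in $B(m,k)$ with $a$ open left pieces and $b$ open right pieces.*

The product $w=(u\otimes v)t$ is obtained by replacing each top vertex of $t$ by the block of $u$ or $v$ with that label, and keeping the unlabelled blocks. It lies in $B(m,k)$, and no factor $\delta$ arises. No block of $t$ has two vertices in $L$ or two in $R$, so the pieces of $w$ are exactly the top parts of the blocks of $u$ and $v$. Since $t$ has no singletons, the open pieces are exactly the labelled ones. Thus a triple gives a diagram $w$ together with a numbering of its open pieces on each side.

Conversely, take $w\in B(m,k)$ with such a numbering. Its left pieces give $u$, and its right pieces give $v$. Deleting the closed pieces and shrinking each open piece to a vertex gives $t\in T(a,b,k)$. The two constructions are mutually inverse. The group action fixes $w$ and permutes its numberings transitively, which proves the claim.

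### Step 3. The layers

*Each $F_j$ is a $P_r\otimes P_s$-submodule, and $(u\boxtimes v)\otimes t\mapsto(u\otimes v)t$ is an isomorphism of $(P_r\otimes P_s,\mathfrak S_k)$-bimodules*
$$\bigoplus_{a+b=j}\big(V(r,a)\boxtimes V(s,b)\big)\otimes_{\mathfrak S_a\times\mathfrak S_b}\mathbb C\,T(a,b,k)\;\xrightarrow{\ \sim\ }\;F_j/F_{j-1}, \tag{2}$$
*where $0\le a\le r$ and $0\le b\le s$.*

The left side has a basis indexed by the orbits of triples. By Step 2, the map sends this basis bijectively to the diagram basis of the right side. It visibly commutes with $\mathfrak S_k$.

Now let $(u,v,t)$ be a triple with $a+b=j$, and let $d\in P_r$ and $d'\in P_s$ be diagrams. By associativity,
$$(d\otimes d')\big((u\otimes v)t\big)=(du\otimes d'v)\,t. \tag{3}$$
By (1) this element lies in $F_j$, so $F_j$ is a submodule. If $\operatorname{rk}(du)=a$ and $\operatorname{rk}(d'v)=b$, then (3) says that the map commutes with $d\otimes d'$ on this basis element. Otherwise $du\boxtimes d'v$ is zero on the left of (2), and by (1) the element (3) lies in $F_{j-1}$, so it is zero on the right. This proves (2).

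### Step 4. The multiplicities

Let $G=\mathfrak S_a\times\mathfrak S_b\times\mathfrak S_k$ act on $T(a,b,k)$ by permuting $L$, $R$ and $K$.

*The multiplicity of $W=S^\lambda\boxtimes S^\mu\boxtimes S^\nu$ in the permutation module $\mathbb C\,T(a,b,k)$ is $N^\nu_{\lambda,\mu}$.*

A block of $t\in T(a,b,k)$ has type $LK$, $RK$, $LRK$ or $LR$, according to the sets it meets. Let $p,q,l_1,l_2$ be the respective numbers of such blocks. These numbers determine the orbit of $t$. So the orbits correspond to the nonnegative solutions of
$$a=p+l_1+l_2,\qquad b=l_2+l_1+q,\qquad k=p+q+l_1. \tag{4}$$
The stabiliser of $t$ is $H=\mathfrak S_p\times\mathfrak S_q\times\mathfrak S_{l_1}\times\mathfrak S_{l_2}$, which permutes the blocks of each type. By Frobenius reciprocity, the orbit contributes $\dim W^H$ to the multiplicity.

The group $H$ acts on $S^\lambda$, $S^\mu$ and $S^\nu$ through the three Young subgroups given by (4). Hence, as an $H$-module, $W$ is the direct sum of the modules
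$$(S^\alpha\otimes S^{\tilde\alpha})\boxtimes(S^\beta\otimes S^{\tilde\beta})\boxtimes(S^\rho\otimes S^\sigma\otimes S^\pi)\boxtimes(S^\gamma\otimes S^{\tilde\gamma}),$$
each taken $c^\lambda_{\alpha,\rho,\gamma}\,c^\mu_{\tilde\gamma,\sigma,\beta}\,c^\nu_{\tilde\alpha,\tilde\beta,\pi}$ times. By self-duality and Schur's lemma, the invariants of such a summand vanish unless $\tilde\alpha=\alpha$, $\tilde\beta=\beta$ and $\tilde\gamma=\gamma$. In that case they have dimension $g^\pi_{\rho,\sigma}$. Summing over the solutions of (4) gives $N^\nu_{\lambda,\mu}$.

### Conclusion

Since $S^\nu$ is self-dual, Step 4 says that
$$\mathbb C\,T(a,b,k)\otimes_{\mathfrak S_k}S^\nu\cong\bigoplus_{\lambda\vdash a,\ \mu\vdash b}(S^\lambda\boxtimes S^\mu)^{\oplus N^\nu_{\lambda,\mu}}.$$
Apply the exact functor $-\otimes_{\mathfrak S_k}S^\nu$ to the filtration $(F_j)$. By (2), the result is a filtration of $\Delta_m(\nu)$ whose $j$th layer is
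$$\bigoplus_{\substack{|\lambda|+|\mu|=j\\ |\lambda|\le r,\ |\mu|\le s}}\big(\Delta_r(\lambda)\boxtimes\Delta_s(\mu)\big)^{\oplus N^\nu_{\lambda,\mu}}.$$
Refining the direct sums gives the required filtration.

For independence of the filtration when $\delta\neq0$, [BDO] appeals to the theory of quasi-hereditary algebras. Here is a direct argument. Let $\varepsilon=\delta^{-1}\{\{1\},\{\bar1\}\}$, and for $f\in\mathfrak S_a$ put $\hat f=f\otimes\varepsilon^{\otimes(r-a)}\in P_r$. This element has rank $a$, so it kills $\Delta_r(\lambda)$ when $|\lambda|>a$.

Let $w_0\in B(r,a)$ consist of $a$ vertical strands followed by $r-a$ top singletons. When $|\lambda|=a$, the element $\hat f$ maps $\Delta_r(\lambda)$ into $w_0\otimes S^\lambda$, and $\hat fw_0=w_0f$. Its trace is therefore the trace of $f$ on $S^\lambda$. By triangularity in $|\lambda|$, the characters of the $\Delta_r(\lambda)$ are linearly independent. Hence so are those of the $\Delta_r(\lambda)\boxtimes\Delta_s(\mu)$, and the character of a module determines the multiplicities in any standard filtration. ∎

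**Remark 1.** Steps 1–3 involve no division. The isomorphism (2) therefore holds over any commutative ring and for any $\delta$.

**Remark 2.** Counting crossing blocks, as in [BDO], does not separate the block types. Take $r=2$, $s=1$ and $w=\{\{1,\bar1\},\{2,3\}\}$. The one-block diagram in $P_2$ sends $w$ to $\{\{1,2,3,\bar1\}\}$. Both diagrams have one crossing block, but their block types differ. So the subspaces of fixed block type in a layer of that filtration need not be submodules, and a further filtration is required. The statistic $h$ drops from $3$ to $2$ here, and (1) handles all such changes at once.

## 3. Consequences for Kronecker coefficients

This section is not used in the proof of the Theorem. It recovers the applications in [BDO, Theorem 3.3, Corollaries 3.6 and 4.5] by the method of Littlewood [L], without the duality between $\mathfrak S_n$ and $P_r(n)$. The alternating formula for Kronecker coefficients in terms of reduced ones is due to Briand, Orellana and Rosas [BOR, Theorem 1.1].

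Write $\nu_0=n-|\nu|$ and $\nu_{[n]}=(\nu_0,\nu_1,\nu_2,\dots)$. When $\nu_{[n]}$ is a partition, put
$$\nu^{(i)}=(\nu_0+1,\dots,\nu_{i-1}+1,\nu_{i+1},\nu_{i+2},\dots)\qquad(i\ge0).$$
Then $\nu^{(0)}=\nu$ and $|\nu^{(i)}|=n-\nu_i+i$.

> **Proposition.** If $\lambda_{[n]}$, $\mu_{[n]}$ and $\nu_{[n]}$ are partitions, then
> $$g^{\nu_{[n]}}_{\lambda_{[n]},\mu_{[n]}}=\sum_{i\ge0}(-1)^iN^{\nu^{(i)}}_{\lambda,\mu}.$$

*Proof.* Let $x$ and $y$ be finite lists of at least $n$ variables each. Let $xy$ be the list of products $x_iy_j$, let $z=(x,y,xy)$, and write $E(x)=\prod_i(1-x_i)$. We use the following standard identities for Schur polynomials [Mac, Chapter I, §§4, 5, 7]:
$$s_\kappa(z)=\sum c^\kappa_{\alpha,\beta,\pi}\,s_\alpha(x)s_\beta(y)s_\pi(xy),$$
$$s_\pi(xy)=\sum g^\pi_{\rho,\sigma}\,s_\rho(x)s_\sigma(y),\qquad E(xy)^{-1}=\sum s_\gamma(x)s_\gamma(y).$$
Together they give
$$E(xy)^{-1}s_\kappa(z)=\sum_{\xi,\eta}N^\kappa_{\xi,\eta}\,s_\xi(x)s_\eta(y). \tag{5}$$
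Next write $s_{\nu_{[n]}}(1,x)$ as a quotient of alternants, and expand the numerator along the row of the variable set equal to $1$. This gives
$$E(x)\,s_{\nu_{[n]}}(1,x)=\sum_{i\ge0}(-1)^is_{\nu^{(i)}}(x). \tag{6}$$

The list $(1,z)$ consists of all products of an entry of $(1,x)$ with an entry of $(1,y)$, and $E(z)=E(x)E(y)E(xy)$. Therefore
$$E(xy)^{-1}E(z)\,s_{\nu_{[n]}}(1,z)=\sum_{\xi_{[n]},\,\eta_{[n]}\vdash n}g^{\nu_{[n]}}_{\xi_{[n]},\eta_{[n]}}\;E(x)s_{\xi_{[n]}}(1,x)\;E(y)s_{\eta_{[n]}}(1,y).$$
Compare the coefficients of $s_\lambda(x)s_\mu(y)$. On the left, (6) applied to $z$, followed by (5), gives the alternating sum.

On the right, expand by (6). For $i\ge1$ we have $|\xi^{(i)}|+\xi^{(i)}_1=n-\xi_i+i+\xi_0+1>n$, whereas $|\lambda|+\lambda_1\le n$. So $\xi^{(i)}=\lambda$ forces $i=0$ and $\xi=\lambda$, and likewise for $\mu$. The coefficient on the right is thus $g^{\nu_{[n]}}_{\lambda_{[n]},\mu_{[n]}}$. ∎

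By definition $N^\kappa_{\lambda,\mu}=0$ when $|\kappa|>|\lambda|+|\mu|$. Hence only the term $i=0$ survives once $n\ge|\lambda|+|\mu|+\nu_1$. This gives Murnaghan's stability with Brion's bound [Bri]. It also shows that the multiplicities in the Theorem are the reduced Kronecker coefficients:
$$\overline g^{\,\nu}_{\lambda,\mu}=N^\nu_{\lambda,\mu}.$$

Finally take $\delta=n\ge1$, $r=|\lambda|$ and $s=|\mu|$. The Theorem and the Proposition give
$$g^{\nu_{[n]}}_{\lambda_{[n]},\mu_{[n]}}=\sum_{i:\ |\nu^{(i)}|\le r+s}(-1)^i\,\big[\Delta_{r+s}(\nu^{(i)}){\downarrow}_{P_r\otimes P_s}:\Delta_r(\lambda)\boxtimes\Delta_s(\mu)\big].$$
This is [BDO, Theorem 3.3], which is phrased there with composition multiplicities of the simple module $L_r(\lambda)\boxtimes L_s(\mu)=\Delta_r(\lambda)\boxtimes\Delta_s(\mu)$. The two phrasings agree by a theorem of Martin [Mar]: if $L_r(\lambda)$ is a composition factor of $\Delta_r(\kappa)$ with $\kappa\ne\lambda$, then $\kappa\subset\lambda$ and $\lambda_i-i=n-|\kappa|$ for some $i\ge1$. That cannot happen here, because $n-|\kappa|>n-|\lambda|\ge\lambda_1$. The same applies to $\mu$.
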